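\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bp}{{\bf p}}
\newcommand{\one}{{\bf 1}}
\newcommand{\G}{{\cal G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{\bf A short proof of the Berry--Esseen bound for isolated balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ balls be allocated independently to $m$ urns according to
probabilities $p_1,\ldots,p_m$. Penrose showed, with explicit constants,
that when $n\max_x p_x$ is bounded the number of isolated balls has
variance $\sigma^2$ of order $n^2\sum_x p_x^2$, and is within Kolmogorov
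distance $O(1/\sigma)$ of the normal, this rate being best possible. We
give a short proof of these results and of his sharper bounds for the
uniform case, with weaker hypotheses and smaller constants. The error bound
comes from Stein's method, by re-throwing one ball and deleting another.
The lower bound on the variance comes from grouping the urns into blocks.
The only result used without proof is the Efron--Stein inequality.
\end{abstract}

\section{Introduction}

In the multinomial occupancy scheme, $n$ balls choose independently among
$m$ urns, urn $x$ being chosen with probability $p_x$. The scheme is
\emph{uniform} if $p_x=1/m$ for every $x$. A ball is \emph{isolated} if it
has its urn to itself. Limit theorems for the number of isolated balls,
and for many related counts, may be found in Kolchin \emph{et al.}
\cite{KSS}.

For the number of occupied urns, Berry--Esseen bounds of the correct order
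are due to Englund \cite{Eng} in the uniform case and to Quine and Robinson
\cite{QR} when $n\max_x p_x$ is bounded. The corresponding theorems for
isolated balls were proved by Penrose \cite{Pen}. His argument applies a
theorem of Goldstein \cite{Gold} to size-biased couplings modelled on those
of \cite{GP}. It uses separate couplings and correlation lemmas for the
uniform and non-uniform cases, a term-by-term expansion of the variance of
a conditional expectation, and a martingale analysis for the lower bound
on the variance.

Several later papers treat related questions. Barbour \cite{Bar} obtains
translated Poisson approximations in the infinite occupancy scheme, in a
different regime where at least half of the mass is on urns with
$np_x\geq4\log n$. Bartroff and Goldstein \cite{BG} use an inductive
size-bias argument for the number of urns holding $d\geq2$ balls in the
uniform case. General sums of functions of the occupancy numbers are
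studied by characteristic functions in Mirakhmedov \emph{et al.}
\cite{MJM} and earlier work cited there, and by a general theorem on Stein
couplings in Chen \emph{et al.} \cite[Section 5.2]{CRX}.

In this paper we recover all four theorems of \cite{Pen} from two
elementary estimates. The first (Proposition \ref{keyprop}) shows that
deleting a ball changes the error term in Stein's method by an amount
controlled by the number of other balls in its urn. No covariances are
computed, and the uniform case needs no separate construction. The second
(Section \ref{secvar}) bounds the variance from below by looking at small
blocks of urns which receive exactly two balls.

The form of Stein's method that we use (Lemma \ref{steinlem}) is not new
in substance. Resampling one coordinate, and then applying the Efron--Stein
inequality to the resulting error term, is the method of Chatterjee
\cite{Chat}, who obtained in this way a Wasserstein bound for the uniform
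occupancy problem. Lachi\`eze-Rey and Peccati \cite{LP} extended the method
to the Kolmogorov distance. The use of monotonicity to avoid all remainder
terms is due to Shao and Zhang \cite{SZ1}, and Lemma \ref{steinlem} is a
variant of Theorem 4.1 of Zhang \cite{Zha}; see also \cite{SZ2}. We phrase
the argument in terms of convexity and give it in full.

\section{Results}

Let $n\geq2$ and $m\geq4$. Let $X_1,\ldots,X_n$, the locations of the
balls, be independent with common probability mass function $\bp=(p_x)$ on
$[m]:=\{1,\ldots,m\}$, where each $p_x>0$. Put
\[
M_i:=\sum_{j\neq i}\one\{X_j=X_i\},\qquad
Y:=\sum_{i=1}^n\one\{M_i>0\},
\]
so that there are $n-Y$ isolated balls. Write $\mu$ and $\sigma^2$ for the
mean and variance of $Y$; since $Y$ is not constant, $\sigma>0$. With
$\Phi$ the standard normal distribution function, and $W$ any random
variable of finite positive variance, put
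\[
D_W:=\sup_{z\in\R}\left|P\left[\frac{W-\E W}{\sqrt{\Var W}}\leq z\right]
-\Phi(z)\right|.
\]
Our bounds involve $\|\bp\|:=\max_xp_x$ and the parameters
\[
\lambda:=n(n-1)\sum_xp_x^2,\qquad \beta:=(n-1)\|\bp\|,\qquad
\gamma:=\max(n\|\bp\|,1).
\]
Each of Theorems 1--4 below implies the theorem with the same number in
\cite{Pen} (numbers and constants are quoted from the arXiv version).

\begin{theo}\label{thm1}
For all $n$, $m$ and $\bp$,
\begin{equation}\label{main}
D_Y\leq\frac{24\sqrt{(1+\beta)\lambda}}{\sigma^2}.
\end{equation}
In the uniform case, the right hand side of \eqref{main} is at most
\begin{equation}\label{unif}
\frac{\mu}{\sigma^2}\left(\frac{48}{\sigma}+12\sqrt{\eta}\right),
\end{equation}
where
\[
\eta:=\frac{16}{n}+\frac{4}{n(n-1)}
+\frac{24}{m}\left(2+\frac{n}{m-3}+\frac{n}{m}\right).
\]
\end{theo}

The bound in \cite{Pen} has $256$ and $23$ in place of $48$ and $12$, has
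two further positive terms, and assumes $\sigma^3\geq24\mu$.

\begin{theo}\label{thm2}
In the uniform case, let $n\to\infty$ with $n/m\to\alpha\in(0,\infty)$.
Then $v:=e^{-\alpha}-e^{-2\alpha}(\alpha^2-\alpha+1)$ is positive, and
\begin{align*}
\limsup_{n\to\infty}n^{1/2}D_Y
&\leq\frac{24\sqrt{\alpha(1+\alpha)}}{v}\\
&\leq\frac{1-e^{-\alpha}}{v}
\left(\frac{48}{\sqrt v}+48\sqrt{1+3\alpha(1+\alpha)}\right).
\end{align*}
\end{theo}

Here \cite{Pen} has $256$ and $92$ in place of the two factors $48$, and a
further positive term. At $\alpha=1$ our first bound is less than $146$,
compared with $2236$ in \cite{Pen}.

We return to general $\bp$ for the main theorem.

\begin{theo}\label{thm3}
We always have
\begin{equation}\label{Dlb}
D_Y\geq\tfrac16\min(1,\sigma^{-1}).
\end{equation}
If $\|\bp\|\leq1/100$, then
\begin{equation}\label{Dub}
D_Y\leq110\,(1+\gamma)^{1/2}e^{1.05\gamma}\,\sigma^{-1}.
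\end{equation}
\end{theo}

The step from \eqref{main} to \eqref{Dub} is supplied by the following
variance estimate.

\begin{theo}\label{thm4}
We always have $\sigma^2\leq4\lambda$. If $\|\bp\|\leq1/100$, then
\begin{equation}\label{varlb}
\sigma^2\geq\tfrac1{21}\,e^{-2.1\gamma}\lambda.
\end{equation}
\end{theo}

If $\gamma$ stays bounded then $\|\bp\|\leq\gamma/n\leq1/100$ for large
$n$. Also, since $\Phi$ is continuous, $Y$ is asymptotically normal if and
only if $D_Y\to0$. Theorems \ref{thm3} and \ref{thm4} therefore give the
following.

\begin{coro}
Let $m$ and $\bp$ depend on $n$, with $\gamma$ bounded. As $n\to\infty$,
the law of $(Y-\mu)/\sigma$ tends to the standard normal if and only if
$\sigma\to\infty$, and this happens if and only if
$n^2\sum_xp_x^2\to\infty$. In that case
$D_Y=\Theta(\sigma^{-1})=\Theta((n^2\sum_xp_x^2)^{-1/2})$.
\end{coro}

\noindent\emph{Remarks.}
The counterparts of \eqref{Dub} and \eqref{varlb} in \cite{Pen} assume
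\[
n\geq83\gamma^2(1+3\gamma+3\gamma^2)e^{1.05\gamma}.
\]
This forces $\|\bp\|\leq\gamma/n\leq1/581$, so our hypothesis is weaker.
The coefficient of $\sigma^{-1}$ obtained there is
$8165\gamma^2e^{2.1\gamma}(577+23C(\gamma))$, with $C(\gamma)$ positive and
of order $\gamma^{7/2}$. This exceeds the coefficient in \eqref{Dub} for
every $\gamma\geq1$; at $\gamma=1$ the two are about $3\times10^8$ and
$445$. The lower bound in \cite{Pen} is
$\min(1/6,(8\pi e)^{-1/2}\sigma^{-1})$, which follows from \eqref{Dlb}
because $8\pi e>36$. Finally, \cite{Pen} places
$\sigma^2/(n^2\sum_xp_x^2)$ between $\gamma^{-2}e^{-2.1\gamma}/7776$ and
$8$, while Theorem \ref{thm4} places it between $e^{-2.1\gamma}/42$ and
$4$.

The proof of \eqref{main} applies equally to any non-constant statistic
$\sum_x\phi(N_x)$, where $N_x$ is the number of balls in urn $x$ and the
increments $\phi(k+1)-\phi(k)$ lie in an interval of length $2$. This
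includes the number of urns holding exactly $k$ balls, for any $k$.

\section{Lemmas}

We use the Efron--Stein inequality in the following form; see
\cite[Theorem 3.1]{BLM}. Write $\bX:=(X_1,\ldots,X_n)$.

\begin{lemm}\label{ES}
Let $T$ be a real function of $\bX$, and for each $j$ let $T^{(j)}$ be a
real function of $(X_k,k\neq j)$. Then
$\Var T\leq\sum_{j=1}^n\E[(T-T^{(j)})^2]$.
\end{lemm}

The next lemma restates a classical property of the solution of Stein's
equation (compare \cite[Lemma 2.3]{CGS}). Primes denote left derivatives,
and $a^\pm:=\max(\pm a,0)$.

\begin{lemm}\label{convlem}
For each $z\in\R$ there are convex functions $f_1,f_2$ on $\R$, with
$0\leq f_1',f_2'\leq1$, such that $f:=f_1-f_2$ satisfies
\begin{equation}\label{steineq}
f'(w)-wf(w)=\one\{w\leq z\}-\Phi(z),\qquad w\in\R.
\end{equation}
\end{lemm}

\begin{proof}
Let
$R(w):=e^{w^2/2}\int_w^\infty e^{-s^2/2}ds=\int_0^\infty e^{-ws-s^2/2}ds$.
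The first expression gives $wR(w)=1+R'(w)$, and the second then shows that
$wR(w)$ is increasing and less than $1$ on $\R$. Set
\[
f(w):=\begin{cases}(1-\Phi(z))R(-w),&w\leq z,\\
\Phi(z)R(w),&w\geq z.\end{cases}
\]
The two formulae agree at $z$, and \eqref{steineq} holds. Moreover $wf(w)$
is increasing, with values in $[\Phi(z)-1,\Phi(z)]$. Take
$f_2(w):=(w-z)^+$ and $f_1:=f+f_2$. Then $f_1'(w)=wf(w)+1-\Phi(z)$ is
increasing with values in $[0,1]$, as required.
\end{proof}

Now let $X'$ have mass function $\bp$ and be independent of $\bX$. Given a
real function $W$ of $\bX$, let $W_i$ be its value when $X_i$ is replaced
by $X'$, and define
\begin{equation}\label{Tdef}
A_i:=\E[W-W_i\mid X_1,\ldots,X_i,X'],\qquad
T_\pm:=\sum_{i=1}^n\E[A_i^\pm(W-W_i)\mid\bX].
\end{equation}

\begin{lemm}\label{steinlem}
If $\Var W>0$, then
\[
D_W\leq\frac{\sqrt{\Var T_+}+\sqrt{\Var T_-}}{2\Var W}.
\]
\end{lemm}

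\begin{proof}
Neither side changes when $W$ is standardized, so assume $\E W=0$ and
$\Var W=1$. With $\psi_i(X_1,\ldots,X_i):=\E[W\mid X_1,\ldots,X_i]$, we have
\[
A_i=\psi_i(X_1,\ldots,X_{i-1},X_i)-\psi_i(X_1,\ldots,X_{i-1},X').
\]
Hence $\E[A_i\mid\bX]=\psi_i-\psi_{i-1}$, and these differences sum to $W$.
Interchanging $X_i$ and $X'$ preserves the joint law, turns $W$ into $W_i$,
and changes the sign of $A_i$. Thus $\E[A_i^\mp g(W)]=\E[A_i^\pm g(W_i)]$
for any function $g$, and so
\begin{equation}\label{ident}
\pm\E[Wg(W)]=\sum_i\E[(A_i^\pm-A_i^\mp)g(W)]
=\sum_i\E[A_i^\pm(g(W)-g(W_i))].
\end{equation}
Taking $g(w)=w$ gives $\E T_\pm=\pm1$.

Suppose $g$ is convex with $0\leq g'\leq1$. Then
$g(W)-g(W_i)\leq g'(W)(W-W_i)$, so the right hand side of \eqref{ident} is
at most $\E[g'(W)T_\pm]$. Since $\Var g'(W)\leq1/4$, it follows that
\[
\pm\E[Wg(W)-g'(W)]\leq\Cov(g'(W),T_\pm)\leq\tfrac12\sqrt{\Var T_\pm}.
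\]
So for all such $g$, the number $\E[Wg(W)-g'(W)]$ lies in the interval
$[-\frac12\sqrt{\Var T_-},\frac12\sqrt{\Var T_+}\,]$. By Lemma
\ref{convlem}, $P[W\leq z]-\Phi(z)$ is the difference of two such numbers.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Adding a ball to an urn which holds $k$ balls increases the number of
non-isolated balls by $h(k)$, where
\[
h(0)=0,\qquad h(1)=2,\qquad h(k)=1\quad(k\geq2).
\]
In particular $Y-h(M_j)$ does not depend on $X_j$. Since $h(k)^2\leq4k$,
Lemma \ref{ES} gives
\begin{equation}\label{varub}
\sigma^2\leq4n\,\E M_1=4\lambda.
\end{equation}
The main step is to apply the same deletion argument to $T_\pm$.

\begin{prop}\label{keyprop}
Let $T_\pm$ be given by \eqref{Tdef} with $W=Y$. Then
$\Var T_\pm\leq24^2\,n\,\E[M_1^2]$.
\end{prop}

\begin{proof}
Fix the sign and write $T$ for $T_\pm$. Define the counts
\[
N^i_x:=\sum_{k\neq i}\one\{X_k=x\},\qquad
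L^i_x:=\sum_{k<i}\one\{X_k=x\},
\]
so that $N^i_{X_i}=M_i$ and $Y-Y_i=h(N^i_{X_i})-h(N^i_{X'})$. Averaging over
$X_{i+1},\ldots,X_n$ gives
\[
A_i=u_{i,X_i}(L^i_{X_i})-u_{i,X'}(L^i_{X'}),
\]
where $u_{i,x}(\ell):=\E\,h(\ell+\xi)$ with $\xi\sim\Bin(n-i,p_x)$.
Therefore $T=\sum_i\sum_xp_x\,t_{i,x}$, where
\begin{equation}\label{tdef}
t_{i,x}:=\bigl(u_{i,X_i}(L^i_{X_i})-u_{i,x}(L^i_x)\bigr)^\pm
\bigl(h(N^i_{X_i})-h(N^i_x)\bigr).
\end{equation}
The functions $h$ and $u_{i,x}$ take values in $[0,2]$, so
$|t_{i,x}|\leq4$ whatever the values of the four counts. Also $t_{i,x}=0$
if $M_i=N^i_x=0$. Hence
\begin{equation}\label{own}
|t_{i,x}|\leq4(M_i+N^i_x).
\end{equation}

Now fix $j$. For $i\neq j$, let $t^{(j)}_{i,x}$ be given by \eqref{tdef}
with ball $j$ left out of the four counts, the functions $h$ and $u_{i,y}$
being unchanged. This has no effect unless ball $j$ is in urn $X_i$ or urn
$x$, so
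\begin{equation}\label{other}
|t_{i,x}-t^{(j)}_{i,x}|\leq8\bigl(\one\{X_j=X_i\}+\one\{X_j=x\}\bigr).
\end{equation}
The variable $T^{(j)}:=\sum_{i\neq j}\sum_xp_x\,t^{(j)}_{i,x}$ does not
depend on $X_j$. Using \eqref{own} for $i=j$ and \eqref{other} for
$i\neq j$, we obtain
\begin{align*}
|T-T^{(j)}|
&\leq4M_j+4\sum_xp_xN^j_x+8M_j+8(n-1)p_{X_j}\\
&=12M_j+4\,\E[M_j\mid X_k,k\neq j]+8\,\E[M_j\mid X_j].
\end{align*}
Conditional expectation does not increase the $L^2$ norm, so
$\|T-T^{(j)}\|_2\leq24\|M_j\|_2$. The result now follows from Lemma
\ref{ES}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Given $X_1=x$, the variable $M_1$ is $\Bin(n-1,p_x)$, with second moment at
most $(n-1)p_x(1+\beta)$. Thus $n\,\E[M_1^2]\leq(1+\beta)\lambda$, and
\eqref{main} follows from Lemma \ref{steinlem} and Proposition
\ref{keyprop}.

In the uniform case $\beta=(n-1)/m$ and $\lambda=n\beta$. Also
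\[
\mu\geq n(1-e^{-\beta})\geq\frac{\lambda}{1+\beta},\qquad
n\eta\geq16+48\beta+48\beta^2.
\]
Together with \eqref{varub}, these give
\[
\frac{(1+\beta)\lambda}{\mu^2}\leq\frac{(1+\beta)^3}{\lambda}
=\frac1\lambda+\frac{3+3\beta+\beta^2}{n}
\leq\frac4{\sigma^2}+\frac\eta4
\leq\left(\frac2\sigma+\frac{\sqrt\eta}2\right)^2,
\]
which yields the bound \eqref{unif}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Expanding $e^\alpha$ as far as the cubic term shows that
$e^{2\alpha}v\geq\alpha(2-\alpha/2+\alpha^2/6)>0$. A given ball is isolated
with probability $r:=(1-1/m)^{n-1}\to e^{-\alpha}$, and two given balls are
both isolated with probability $(1-1/m)(1-2/m)^{n-2}$. Hence
\[
\sigma^2=nr+n^2r^2\left[\Bigl(1-\frac1n\Bigr)\Bigl(1-\frac1m\Bigr)^{-1}
\Bigl(1-\frac1{(m-1)^2}\Bigr)^{n-2}-1\right].
\]
The square bracket equals $(-1+\alpha-\alpha^2+o(1))/n$, so
$\sigma^2/n\to v$. Moreover $\mu/n\to1-e^{-\alpha}$,
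$\lambda/n=\beta\to\alpha$ and $n\eta\to16(1+3\alpha(1+\alpha))$. Multiply
the inequalities of Theorem \ref{thm1} by $n^{1/2}$ and let $n\to\infty$.
\end{proof}

\section{The variance: proof of Theorem \ref{thm4}}\label{secvar}

The upper bound was proved at \eqref{varub}.

\begin{proof}[Proof of \eqref{varlb}]
For a set $B$ of urns put $q_B:=\sum_{x\in B}p_x$ and
$s_B:=\sum_{x\in B}p_x^2$. List the urns in non-increasing order of $p_x$
and cut the list into consecutive blocks, closing each block as soon as
its mass reaches $1.05\|\bp\|$. This produces one or more \emph{full}
blocks, each satisfying
\begin{equation}\label{mass}
1.05\|\bp\|\leq q_B\leq2.05\|\bp\|,
\end{equation}
and possibly a last block $B_*$ of mass less than $1.05\|\bp\|$. If $p$ is
the smallest probability in the first block $B_1$, then
$s_{B_*}\leq p\,q_{B_*}\leq p\,q_{B_1}\leq s_{B_1}$. Hence
\begin{equation}\label{half}
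\sum_{B\text{ full}}s_B\geq\frac12\sum_xp_x^2.
\end{equation}

Let $\G$ be the $\sigma$-algebra which records the block of each ball.
Given $\G$, the balls choose urns within their blocks independently, so
the contributions of the different blocks to $Y$ are conditionally
independent. A block $B$ holding exactly two balls contributes $2$ with
probability $\theta_B:=s_B/q_B^2$, and $0$ otherwise. Keeping only such
blocks, we find
\begin{align*}
\sigma^2\geq\E\Var(Y\mid\G)
&\geq\sum_{B\text{ full}}\binom n2q_B^2(1-q_B)^{n-2}\cdot
4\theta_B(1-\theta_B)\\
&=2n(n-1)\sum_{B\text{ full}}s_B(1-\theta_B)(1-q_B)^{n-2}.
\end{align*}
For a full block, \eqref{mass} gives $\theta_B\leq\|\bp\|/q_B\leq20/21$.
As $\|\bp\|\leq1/100$, it also gives $q_B/(1-q_B)\leq2.1\|\bp\|$, so that
\[
(1-q_B)^{n-2}\geq\exp\bigl(-nq_B/(1-q_B)\bigr)\geq e^{-2.1\gamma}.
\]
Inserting these estimates and \eqref{half} gives \eqref{varlb}.
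\end{proof}

\section{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of \eqref{Dlb}]
This is the usual lattice argument, also used in \cite{Pen}. Since $Y$
takes integer values, the distribution function of $(Y-\mu)/\sigma$ is
constant on an interval $(-a,b)$ with $a,b\geq0$ and $a+b=1/\sigma$. As
$\Phi$ is increasing and concave on $[0,\infty)$ with $\Phi(1)>5/6$, we
have $\Phi(t)-\frac12\geq\frac13\min(t,1)$ for $t\geq0$. Therefore
\[
2D_Y\geq\Phi(b)-\Phi(-a)\geq\frac{\min(a,1)+\min(b,1)}3
\geq\frac{\min(1,\sigma^{-1})}3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{Dub}]
By \eqref{varlb}, $\sqrt\lambda\leq\sqrt{21}\,e^{1.05\gamma}\sigma$.
Substitute this into \eqref{main}, and note that $\beta\leq\gamma$ and
$24\sqrt{21}<110$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} Barbour, A. D. (2009). Univariate approximations in the
infinite occupancy scheme. \emph{ALEA} {\bf 6}, 415--433.

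\bibitem{BG} Bartroff, J. and Goldstein, L. (2013). A Berry--Esseen bound
for the uniform multinomial occupancy model. \emph{Electron. J. Probab.}
{\bf 18}, no.~27, 1--29.

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013).
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence.}
Oxford University Press.

\bibitem{Chat} Chatterjee, S. (2008). A new method of normal
approximation. \emph{Ann. Probab.} {\bf 36}, 1584--1610.

\bibitem{CGS} Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011).
\emph{Normal Approximation by Stein's Method.} Springer.

\bibitem{CRX} Chen, L. H. Y., R\"ollin, A. and Xia, A. (2021). Palm
theory, random measures and Stein couplings. \emph{Ann. Appl. Probab.}
{\bf 31}. arXiv:2004.05026.

\bibitem{Eng} Englund, G. (1981). A remainder term estimate for the normal
approximation in classical occupancy. \emph{Ann. Probab.} {\bf 9},
684--692.

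\bibitem{Gold} Goldstein, L. (2005). Berry--Esseen bounds for
combinatorial central limit theorems and pattern occurrences, using zero
and size biasing. \emph{J. Appl. Probab.} {\bf 42}, 661--683.

\bibitem{GP} Goldstein, L. and Penrose, M. D. (2010). Normal approximation
for coverage models over binomial point processes. \emph{Ann. Appl.
Probab.} {\bf 20}, 696--721.

\bibitem{KSS} Kolchin, V. F., Sevast'yanov, B. A. and Chistyakov, V. P.
(1978). \emph{Random Allocations.} Winston, Washington, D.C.

\bibitem{LP} Lachi\`eze-Rey, R. and Peccati, G. (2017). New Berry--Esseen
bounds for functionals of binomial point processes. \emph{Ann. Appl.
Probab.} {\bf 27}, 1992--2031. arXiv:1505.04640.

\bibitem{MJM} Mirakhmedov, Sh. M., Jammalamadaka, S. R. and Mohamed, I. B.
(2014). On Edgeworth expansions in generalized urn models.
\emph{J. Theoret. Probab.} {\bf 27}. arXiv:1401.4419.

\bibitem{Pen} Penrose, M. D. (2009). Normal approximation for isolated
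balls in an urn allocation model. \emph{Electron. J. Probab.} {\bf 14},
2155--2181. arXiv:0901.3493.

\bibitem{QR} Quine, M. P. and Robinson, J. (1982). A Berry--Esseen bound
for an occupancy problem. \emph{Ann. Probab.} {\bf 10}, 663--671.

\bibitem{SZ1} Shao, Q.-M. and Zhang, Z.-S. (2019). Berry--Esseen bounds of
normal and nonnormal approximation for unbounded exchangeable pairs.
\emph{Ann. Probab.} {\bf 47}, 61--108.

\bibitem{SZ2} Shao, Q.-M. and Zhang, Z.-S. (2025). Berry--Esseen bounds
for functionals of independent random variables. \emph{Stochastic Process.
Appl.} {\bf 183}.

\bibitem{Zha} Zhang, Z.-S. (2022). Berry--Esseen bounds for generalized
$U$-statistics. \emph{Electron. J. Probab.} {\bf 27}. arXiv:2104.03479.

\end{thebibliography}

\end{document}
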